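\documentclass{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\BBB{\mathcal{B}}

\subjclass[2020]{primary: 05B35, 13F65}

\begin{document}
\title[White's conjecture and the removal of one basis]{White's conjecture and the removal of one basis:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Micha{\l}ek and Weigert showed that if two matroids differ by one basis, then the strong version of White's conjecture holds for both or for neither. We give a short, self-contained proof. The two main case analyses of the earlier proofs are replaced by the connectivity of a bipartite graph and by a single chain of three exchanges.
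\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} $M$ on a finite set $E$ is given by a nonempty family $\BBB(M)$ of subsets of $E$, called \emph{bases}, that satisfies the \emph{exchange axiom}: for all bases $A,B$ and every $x\in A\setminus B$ there is $y\in B\setminus A$ such that $A-x+y$ is a basis. If $B-y+x$ is a basis too, then passing from $A,B$ to $A-x+y,\,B-y+x$ is a \emph{symmetric exchange}. We use only elementary facts about independent sets, circuits and spans, all of which can be found in \cite[Chapter 1]{Oxley}.

Over a field $k$, the \emph{toric ideal} $I_M$ is the kernel of the map
\[
k[y_B]_{B\in\BBB(M)}\rightarrow k[x_e]_{e\in E},\qquad y_B\mapsto \prod_{e\in B}x_e .
\]
Each symmetric exchange gives a binomial $y_Ay_B-y_{A-x+y}\,y_{B-y+x}$ in $I_M$. Let $J_M$ be the ideal that these binomials generate. The \emph{strong White's conjecture} \cite{White} for $M$ is the equality $I_M=J_M$.

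The equality is known for graphic \cite{Blasiak}, sparse paving \cite{Bonin}, strongly base orderable \cite{LM} and paving \cite{YY} matroids. Recent preprints treat split \cite{BZ,Ercan} and regular \cite{Ercan} matroids. It does not hold in general, as Larson \cite{Larson} found a binary counterexample of rank nine. The following operation carries over both its validity and its failure.

\begin{defi}
Let $b$ be a basis of $M$. If $\BBB(M)\setminus\{b\}$ is the family of bases of a matroid on $E$, this matroid is denoted by $M_b$.
\end{defi}

\begin{thm}[Han--Micha{\l}ek--Weigert {\cite[Theorem 1.2]{HMW}}]\label{main_thm}
Let $M$ and $M_b$ be matroids. The strong White's conjecture is true for $M$ if and only if it is true for $M_b$.
\end{thm}

Our aim is a simpler proof of this theorem. We know of two earlier proofs: the original one, and that of Ercan \cite[Theorem 3.1]{Ercan}, who also obtains a version for ordered tuples and bounds on the number of exchanges. We do not pursue these refinements. Yu and Yuen \cite{YY} extended the original method to relaxations of stressed hyperplanes.

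As in these works, we remove $b$ from a sequence of symmetric exchanges by local modifications. As in \cite{Ercan}, we start where the number of copies of $b$ is largest. The main difficulty is to compare two ways of getting rid of a copy of $b$, by exchanges with the same basis or with two different bases. Both earlier proofs join two \emph{arbitrary} such exchanges by an explicit sequence, whose form depends on the outcome of auxiliary exchanges. This is done in \cite[Lemmas 2.9 and 2.11]{HMW}. In the more compact treatment of \cite{Ercan} it takes four cases for one basis, and five cases and a duality reduction for two bases.

We need no cases for either comparison. The exchanges of $b$ with one basis are the edges of a connected graph, and edges that meet give results one exchange apart (Lemma~\ref{lem:one}). For two bases it is then enough to compare \emph{one} pair of exchanges, and we choose the pair so that a fixed chain of length three joins them (Lemma~\ref{lem:two}). The proof uses neither duality nor the theorem that symmetric exchanges always exist.

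Geometrically, $I_{M_b}=I_M\cap k[y_B]_{B\neq b}$ is the ideal of an inner projection of the variety defined by $I_M$, which was the motivation in \cite{HMW}. What we prove in Theorem~\ref{thm:chains} is that $J_{M_b}$ arises from $J_M$ by the same elimination, a statement that is also part of \cite[Theorem 3.1]{Ercan}.

\section{Main Results}

Throughout, $M$ and $M_b$ are matroids, and all matroid notions refer to $M$ unless we say otherwise. Adding and removing the same element leaves a set unchanged. For a basis $B$ and $x\notin B$, let $C_{B,x}$ be the unique circuit in $B+x$. Thus $B+x-y$ is a basis exactly when $y\in C_{B,x}$.

\begin{rem}
A loop or coloop of $M$ is also one of $M_b$. Removing it from both matroids affects neither the toric ideals nor the symmetric exchanges. We therefore assume that $M$ has no loops and no coloops.
\end{rem}

The first lemma is one direction of \cite[Lemma 2.7]{HMW}. In the language of \cite{FV}, it says that $b$ is a free basis.

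\begin{lemma}\label{lem:free}
For all $s\in b$ and $u\notin b$, the set $b-s+u$ is a basis. In particular, no proper subset of $b$ spans an element outside $b$.
\end{lemma}
\begin{proof}
Since $u$ is not a loop and $s$ is not a coloop, there are bases $X=b-s'+u$ and $Y=b-s+u'$ with $s'\in b$ and $u'\notin b$. We may assume $s'\neq s$ and $u'\neq u$. Then $u'\in Y\setminus X$ and $X\setminus Y=\{s,u\}$. By the exchange axiom in $M_b$, one of $Y-u'+s=b$ and $Y-u'+u=b-s+u$ is a basis of $M_b$, and it is not $b$.
\end{proof}

We abbreviate the monomial $y_{B_1}\cdots y_{B_d}$ to $B_1\cdots B_d$. Its \emph{content} is the multiset union of $B_1,\dots,B_d$. Two monomials are \emph{adjacent} if they are equal or differ by a symmetric exchange of two factors. A \emph{chain} is a sequence of monomials in which consecutive members are adjacent.

As vector spaces, $I_M$ is spanned by the differences of monomials with equal content, and $J_M$ by the differences of adjacent monomials. So $I_M=J_M$ means that any two monomials with equal content are joined by a chain. For $M_b$ the same holds with monomials and chains that avoid the factor $b$.

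\begin{defi}
The \emph{height} of a basis $A$ is $h(A)=|A\setminus b|$. The \emph{level} of a monomial is the number of its factors equal to $b$. A \emph{descent} of a monomial $m$ is an adjacent monomial of smaller level. Two descents of $m$ are \emph{equivalent} if they are joined by a chain whose members all have smaller level than $m$.
\end{defi}

For a basis $A\neq b$, let $G_A$ be the bipartite graph with parts $b\setminus A$ and $A\setminus b$, in which $s\in b\setminus A$ is joined to $u\in A\setminus b$ if $A-u+s$ is a basis. A descent has to come from an exchange involving a factor $b$. Hence, by Lemma~\ref{lem:free}, the descents of $m$ are exactly the monomials
\begin{equation}\label{eq:descent}
(b-s+u)(A-u+s)\,m_0,\qquad\text{where } m=bA\,m_0,\quad h(A)\geq 2,\quad su \text{ is an edge of } G_A .
\end{equation}
We call \eqref{eq:descent} a descent \emph{through} $A$.

The connectivity in the next lemma is an instance of a classical fact: in a connected matroid, the fundamental graph of every basis is connected \cite{Krogdahl}. We prove it directly.

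\begin{lemma}\label{lem:one}
For every basis $A\neq b$ the graph $G_A$ is connected. All descents of a monomial through the same factor $A$ are equivalent.
\end{lemma}
\begin{proof}
Put $I=A\cap b$, and consider a component of $G_A$ with parts $S\subseteq b\setminus A$ and $U\subseteq A\setminus b$. For $s\in S$ we have $C_{A,s}-s\subseteq I\cup U$. So $I\cup U$ spans the independent set $I\cup S$, and $|S|\leq|U|$. This holds for every component and $|b\setminus A|=|A\setminus b|$, so in fact $|S|=|U|$. Therefore $I\cup S$ spans $U$, which is nonempty. Lemma~\ref{lem:free} forces $I\cup S=b$, so there is only one component.

The descents \eqref{eq:descent} given by two edges $su$ and $su'$ differ by exchanging $u$ and $u'$. Those given by $su$ and $s'u$ differ by exchanging $s$ and $s'$. The second claim now follows from the first.
\end{proof}

Call a monomial \emph{heavy} if the sum of the heights of its factors is at least its degree. This depends only on the content, and every monomial of level zero is heavy. A heavy monomial of positive level has a factor of height at least two, and so it has a descent.

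Next we treat exchanges that leave the level unchanged. The descents below also occur in \cite[Lemma 2.10]{HMW} and \cite{Ercan}. Choosing $s$ in terms of $x$ in the first row spares us the comparison of circuits made there.

\begin{lemma}\label{lem:edge}
Let $m\neq m'$ be adjacent heavy monomials of the same positive level. Then some descent of $m$ is adjacent to some descent of $m'$.
\end{lemma}
\begin{proof}
Let the exchange replace $A,B$ by $A'=A-x+y$ and $B'=B-y+x$. None of these four bases is $b$, for otherwise $b$ would occur in both pairs and $m=m'$. Thus $m=bAB\,m_0$ and $m'=bA'B'm_0$. If $m_0$ has a factor of height at least two, make the same descent through it in $m$ and in $m'$.

Otherwise we may assume by symmetry that $A$ has the largest height among $A,B,A',B'$. Then $h(A)\geq2$, and we cannot have both $x\in b$ and $y\notin b$. Since $G_A$ has no isolated vertex, it has an edge as in the following table, where we omit the factor $m_0$.
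\[
\begin{array}{llll}
\toprule
 & \text{edge of }G_A & \text{descent of }m & \text{descent of }m'\\
\midrule
x,y\notin b & sx\text{ for some }s & (b-s+x)(A-x+s)B & (b-s+y)(A-x+s)B'\\
x,y\in b & yu\text{ for some }u & (b-y+u)(A-u+y)B & (b-x+u)(A-u+y)B'\\
x\notin b,\ y\in b & yx & (b-y+x)A'B & (b-y+x)A'B\\
\bottomrule
\end{array}
\]
In the first two rows the descent of $m'$ is through $A'$, and the two descents differ by exchanging $x$ and $y$. In the last row it is through $B'$, and the two descents coincide.
\end{proof}

It remains to compare descents through different factors. A chain of the shape \eqref{eq:chain} appears in one subcase of \cite[Lemma 2.11]{HMW} and of \cite{Ercan}. The new point is that, for suitably chosen descents, it is always available.

\begin{lemma}\label{lem:two}
Any two descents of a monomial are equivalent.
\end{lemma}
\begin{proof}
Let $m=bAB\,m_0$ with $h(A),h(B)\geq2$. By Lemma~\ref{lem:one}, it suffices to find one descent through $A$ that is equivalent to one descent through $B$.

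Fix $p\in b\setminus A$. There is $t\in b\setminus B$ such that the circuit $K=C_{B,t}$ contains $p$. Indeed, if $p\notin B$, take $t=p$. If $p\in B$, pick $e\in B\setminus b$, and obtain $t$ from the exchange axiom applied to $B$, the basis $b-p+e$ and the element $p$.

Extend the independent set $(A\cup K)\cap b$ to a basis $D$ using elements of $A$. The element $p$ is spanned by $K-p$ but not by $D-p$, so some $v\in K-p$ is not spanned by $D-p$. As $K\cap b\subseteq D$, we have $v\notin b$. As $A\cap D\subseteq D-p$, the set $A\cap D$ does not span $v$. Hence $A-u+v$ is a basis for some $u\in A\setminus D$, where $u=v$ if $v\in A$. Note that $u\notin b$, because $A\cap b\subseteq D$. Finally, the exchange axiom gives $s\in D\setminus A\subseteq K\cap b$ such that $A-u+s$ is a basis.

Since $s,v\in K$, the sets $B+t-s$ and $B+t-v$ are bases as well. Omitting $m_0$, we obtain the chain
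\begin{equation}\label{eq:chain}
\begin{array}{ccc}
(b-s+u) & (A-u+s) & B\\
(b-t+u) & (A-u+s) & (B+t-s)\\
(b-t+u) & (A-u+v) & (B+t-v)\\
(b-t+v) & A & (B+t-v).
\end{array}
\end{equation}
Its steps exchange $s$ with $t$, then $s$ with $v$, then $u$ with $v$; a step is trivial if its two elements coincide. The first column consists of bases of height one by Lemma~\ref{lem:free}. The other entries have height at least $h(A)-1$ or $h(B)-1$, so no entry equals $b$. The first row is a descent through $A$, and the last row is a descent through $B$.
\end{proof}

The lemmas now combine by a local confluence argument in the style of Newman \cite{Newman}.

\begin{thm}\label{thm:chains}
If two monomials of level zero are joined by a chain, then they are joined by a chain of monomials of level zero.
\end{thm}
\begin{proof}
Choose a chain without repetitions between them whose largest level $\ell$ is as small as possible, and suppose $\ell>0$. All its members are heavy, since they have the same content as its ends. Replace each member of level $\ell$ by one of its descents, and keep the other members.

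Let $m,m'$ be consecutive in the old chain. We claim that the corresponding new monomials are joined by a chain of levels below $\ell$. If neither has level $\ell$, this is clear. If only one of them does, then the other is a descent of it, and Lemma~\ref{lem:two} applies. If both do, apply Lemma~\ref{lem:edge}, and then Lemma~\ref{lem:two} to each of $m$ and $m'$. Concatenating these chains contradicts the minimality of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
If the conjecture holds for $M$, then it holds for $M_b$ by Theorem~\ref{thm:chains}.

For the converse we argue as in \cite[Theorem 2.13]{HMW}. Assume the conjecture for $M_b$, and let $m,m'$ be monomials for $M$ with equal content. After cancelling common factors $b$, we may assume that $m'$ has level zero. Then $m$ is heavy, so successive descents join it to a monomial of level zero. That monomial is joined to $m'$ by assumption.
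\end{proof}

As observed in \cite{HMW}, Bonin's theorem \cite{Bonin} is a consequence. Recall that a matroid of rank $r$ is \emph{sparse paving} if each $r$-element set that is not a basis is a circuit-hyperplane.

\begin{cor}
The strong White's conjecture is true for every sparse paving matroid.
\end{cor}
\begin{proof}
Adding a circuit-hyperplane to the bases of a matroid gives the bases of a matroid \cite[Proposition 1.5.14]{Oxley}. A non-basis $H$ with $r$ elements is a circuit-hyperplane exactly when $H-x+y$ is a basis for all $x\in H$ and $y\notin H$, and this condition survives the addition of other bases. So we can add the non-bases one at a time until we reach a uniform matroid. Uniform matroids are strongly base orderable, hence satisfy the conjecture \cite{LM}. Now apply Theorem~\ref{main_thm} at each step.
\end{proof}

\end{document}
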